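# Large-data asymptotics of the neutral two-species plasma on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading-order long-time behavior of the neutral two-species Vlasov–Poisson system on the line, for arbitrary masses, charges and compactly supported $C^1$ data. The field energy tends to zero, the plasma expands self-similarly, and the two species acquire the same limiting velocity distribution. In the nonrelativistic case the convergence is algebraic, with an exponent independent of the data. In the relativistic case the field decays at least logarithmically, by a new space-time bound $\iint E^4\le 6(\mathcal E^2-\mathcal P^2)$ in terms of total energy and momentum. For any number of nonrelativistic species we also lower the known growth exponent of the velocity support from $1/2$ to $1/3$.

## 1. Introduction

We study

$$
\partial_t f_\pm+\omega(v)\,\partial_x f_\pm\pm\mu_\pm^{-1}E\,\partial_v f_\pm=0,\qquad
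E=\int_{-\infty}^x(n_+-n_-)\,dx',\qquad n_\pm=\int f_\pm\,dv, \tag{1}
$$

with $x,v\in\mathbb R$. Here $f_\pm$ is number density times absolute charge, $\mu_\pm>0$ is mass divided by absolute charge, and $v$ is momentum per unit mass. The velocity is $\omega(v)=v$ in the nonrelativistic case. In the relativistic case it is $\omega(v)=v/\gamma$, where $\gamma=\sqrt{1+v^2}$.

The data are nonnegative, belong to $C^1_c(\mathbb R^2)$, and are neutral: $\iint f_+=\iint f_->0$. The solution is then global, $C^1$, and compactly supported on bounded time intervals [6, 7]. A rescaling $f_\pm\mapsto c f_\pm(\lambda t,\lambda x,v)$ lets us assume

$$\iint f_\pm\,dx\,dv=1,\qquad \mu_++\mu_-=1 .$$

Write $W(t)=\int E^2dx$, and let $Q(t)$ be the largest $|v|$ on the supports at time $t$.

### Previous results

To my knowledge, the best general results on (1) are due to Glassey, Pankavich and Schaeffer.

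- In [6] they prove $\iint E^2(n_++n_-)\,dx\,dt<\infty$. Taking equal masses, they deduce local decay of the charges and $\|E(t)\|_p\to0$ for $2<p\le\infty$. This misses the energy norm $p=2$. They record that they were unable to find any rate of decay for $\|E\|_\infty$ [6, §4, Remark 3].
- In [7] they prove $Q(t)\le C\sqrt{1+t}$ for neutral plasmas with any number of species, relativistic or not.

These results leave open whether a fixed part of the energy stays in the field, and whether there is a limiting state. I know of no answer even for small data.

Asymptotics are known for a single species [1], and near vacuum for screened interactions [8]. In three dimensions the field energy decays by the identity of Illner–Rein and Perthame [9, 11]; see [10, 14] for later developments. In one dimension that identity has the wrong sign, see (17).

### New results

In the nonrelativistic case we place the data at $t=1$ and set

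$$
\mathcal E=\sum_\pm\mu_\pm\iint v^2f_\pm+W,\qquad
\Theta=\sum_\pm\mu_\pm\iint\Big(v-\frac xt\Big)^2f_\pm,\qquad H=\Theta+W .
$$

The quantity $\mathcal E$ is conserved. In the theorems, $C$ depends on the solution.

**Theorem 1 (nonrelativistic plasma).** *There is $\delta>0$, depending only on $\mu_+/\mu_-$, such that every solution has the following properties.*

*(a) $H(t)\le Ct^{-\delta}$, $\ \|n_\pm(t)\|_3\le Ct^{-\delta/3}$, and $\|E(t)\|_\infty\le Ct^{-3\delta/7}$.*

*(b) Regard the characteristics $(x_\pm(t),v_\pm(t))$ as random variables with initial law $f_\pm(1)$. There are $v_\pm^\infty\in L^2$ such that $x_\pm(t)/t\to v^\infty_\pm$ almost surely and*

$$\|x_\pm(t)/t-v_\pm^\infty\|_{L^2}+\|v_\pm(t)-v_\pm^\infty\|_{L^2}\le Ct^{-\delta/2}.$$

*(c) The variables $v_+^\infty$ and $v_-^\infty$ have the same law $\nu$, and $\int v^2\,d\nu=\mathcal E$.*

*(d) $Q(t)\le Ct^{(1-\delta)/3}$.*

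Thus all the energy ends up in a cold, locally neutral expansion. This is never a perturbation of free transport when the two initial velocity distributions differ, however small the total charge of each species.

In the relativistic case we place the data at a time $t_0\ge2$ so large that $|x|\le t-1$ on the supports for all $t\ge t_0$. Energy and momentum,

$$\mathcal E=\sum_\pm\mu_\pm\iint\gamma f_\pm+\tfrac12W,\qquad \mathcal P=\sum_\pm\mu_\pm\iint vf_\pm,$$

are conserved. For $|y|\le 1$ put

$$\Psi(y,v)=\gamma-yv-\sqrt{1-y^2}\ \ge\ \tfrac12\,(y-\omega(v))^2 .$$

The inequality holds because $\Psi=\partial_y\Psi=0$ at $y=\omega(v)$ and $\partial_y^2\Psi\ge1$. In this case we set

$$H=\sum_\pm\mu_\pm\iint\Psi(x/t,v)f_\pm+\tfrac12W .$$

**Theorem 2 (relativistic plasma).** *Every solution has the following properties.*

*(a) $\displaystyle\int_{t_0}^\infty\!\!\int E^4\,dx\,dt\le6(\mathcal E^2-\mathcal P^2)$.*

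*(b) $H(t)\le C(\log t)^{-1/4}$, $\ \|E(t)\|_\infty\le C(\log t)^{-1/16}$, and $\|n_\pm(t)\|_p\to0$ for $1<p<2$.*

*(c) There is one probability measure $\nu$ such that, for both species, the law of $(x/t,v)$ under $f_\pm(t)$ converges weakly to the image of $\nu$ under $v\mapsto(\omega(v),v)$.*

**Theorem 3.** *Every neutral nonrelativistic plasma on the line with finitely many species and $C_c^1$ data satisfies $Q(t)\le Ct^{1/3}$.*

Theorems 1 and 3 also apply to the nonrelativistic "one and one-half dimensional" system of [7], after integrating out the passive variable $v_2$.

The exponent $\delta$ produced by the proof is very small, and no rate is claimed to be optimal. I do not prove that $Q$ is bounded. Nor do I prove decay for more than two species, or for relativistic particles with a second momentum component.

### Method and credit

We pair positive and negative charges by their rank from the left. The charges above a given rank form a neutral set. The total force on this set always points to the right, and it controls $E^2$ even in vacuum regions, where the weighted estimate of [6] says nothing.

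The identity of [6] is the case $\Phi(q)=q$, $h(v)=v$ of (3) below. Rank coordinates are standard for sticky particles [3], and were used for a first-order model with the same interaction in [4]. The functional in §3.1 is of Glimm–Bony type [2]. Section 4 follows the Pfaffelmoser–Schaeffer idea that a fast particle passes the others quickly [12, 13], applied in expanding coordinates as in [5, 14].

## 2. Pairing by rank

This section applies to both choices of $\omega$. Let $F_\pm=\int_{-\infty}^xn_\pm$ and $j_\pm=\int\omega f_\pm\,dv$. Then $E=F_+-F_-$ and $\partial_tF_\pm=-j_\pm$.

The quantile functions

$$X_\pm(t,q)=\inf\{x:F_\pm(t,x)>q\},\qquad 0<q<1,$$

push $dq$ forward to $n_\pm dx$ and satisfy $F_\pm(X_\pm(q))=q$. Put $Y_\pm=X_\pm/t$. Computing the area between the graphs of $F_+$ and $F_-$ in two ways gives

$$\|Y_+-Y_-\|_{L^1(0,1)}=t^{-1}\int|E|\,dx. \tag{2}$$

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(0,1)$. Let $\mathcal K\subset L^2(0,1)$ be the cone of nondecreasing functions.

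For $q\in[0,1]$, split $E=E^>+E^<$ into the fields of the charges above and below rank $q$:

$$E^>=(F_+-q)^+-(F_--q)^+,\qquad E^<=\min(F_+,q)-\min(F_-,q).$$

Both are Lipschitz and compactly supported in $x$. The total force on the charges above rank $q$ is

$$\Pi(t,q)=\int E\,\partial_xE^>dx=\int_q^1G(t,q')\,dq',\qquad G=E(X_+)-E(X_-).$$

It vanishes at $q=0$ and $q=1$.

**Lemma 4.** *We have*

$$\Pi=\sum_\pm\int_{F_\pm>q}|E^<|\,n_\pm\,dx=\sum_\pm\int_{F_\pm<q}|E^>|\,n_\pm\,dx\ \ge0 .$$

*Moreover, for every $x$,*

$$\Pi(t,q)\ge\big(F_+(t,x)-q\big)\big(q-F_-(t,x)\big).$$

*Proof.* Since $\int E^>\partial_xE^>=0$, we have $\Pi=\int E^<\partial_xE^>=-\int E^>\partial_xE^<$. Now $\pm E^<\ge0$ on $\{F_\pm>q\}$, and $\pm E^>\le0$ on $\{F_\pm<q\}$. This gives both formulas.

Suppose $F_-(x)<q<F_+(x)$. The set $\{x'<x:F_+(x')>q\}$ has $n_+$-mass $F_+(x)-q$, and on it $E^<=q-F_-(x')\ge q-F_-(x)$. The lower bound follows. The case $F_+(x)<q<F_-(x)$ is symmetric. In all other cases the claimed lower bound is nonpositive. ∎

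Along a characteristic, $\frac d{dt}F_\pm=\omega n_\pm-j_\pm$. Hence, for $\Phi\in C^1[0,1]$ and $h\in C^1(\mathbb R)$,

$$
\frac d{dt}\iint\Phi(F_\pm)h(v)f_\pm=\int\Phi'(F_\pm)\,c_\pm[h]\,dx\ \pm\ \mu_\pm^{-1}\iint\Phi(F_\pm)E\,h'(v)f_\pm, \tag{3}
$$

where

$$c_\pm[h]=\tfrac12\iint\big(\omega(v)-\omega(v')\big)\big(h(v)-h(v')\big)f_\pm(t,x,v)f_\pm(t,x,v')\,dv\,dv'.$$

This term is nonnegative if $h$ increases and nonpositive if $h$ decreases.

Let $\bar v_\pm(t,q)$ be the value of $n_\pm^{-1}\int vf_\pm\,dv$ at $X_\pm(t,q)$, which is defined for almost every $q$. The momentum at rank $q$ is

$$P=\mu_+\bar v_++\mu_-\bar v_- .$$

It is bounded on bounded time intervals and, by (3), weakly continuous in $L^2(0,1)$.

For smooth $\phi\in\mathcal K$ we have $\langle\phi,G\rangle=\int\phi'\,\Pi\,dq\ge0$. Taking $h=v$ and $\Phi=\phi$ in (3), and then using density, we obtain

$$
\langle\phi,G\rangle\ge0,\qquad
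\langle\phi,P(t_2)-P(t_1)\rangle\ge\int_{t_1}^{t_2}\langle\phi,G\rangle\,dt
\qquad(\phi\in\mathcal K,\ t_1\le t_2). \tag{4}
$$

## 3. The relativistic plasma: proof of Theorem 2

### 3.1. The space-time estimate

Define the two null components of the energy–momentum above rank $q$:

$$
\begin{aligned}
A(t,q)&=\sum_\pm\mu_\pm\iint_{F_\pm>q}(\gamma+v)f_\pm+\tfrac12\int EE^>dx,\\
B(t,q)&=\sum_\pm\mu_\pm\iint_{F_\pm>q}(\gamma-v)f_\pm+\tfrac12\int EE^>dx .
\end{aligned}
$$

At $q=0$ they equal $\mathcal E+\mathcal P$ and $\mathcal E-\mathcal P$. At $q=1$ they vanish.

Let $I(t,x)$ be the interval with endpoints $F_\pm(t,x)$. Since $E\,\partial_qE^>=-|E|\mathbf 1_{q\in I}$ and $\gamma\pm v>0$,

$$-\partial_qA\ge k,\qquad-\partial_qB\ge k,\qquad k(t,q):=\tfrac12\int|E|\,\mathbf 1_{q\in I(t,x)}\,dx. \tag{5}$$

Next we differentiate in time. Put

$$j^>=\mathbf 1_{F_+>q}\,j_+-\mathbf 1_{F_->q}\,j_-=-\partial_tE^>,\qquad j^<=j_+-j_--j^> .$$

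Apply (3) with $\Phi(0)=0$ and $h=\gamma+v$, then with $h=\gamma-v$. This amounts to testing the kinetic parts of $A$ and $B$ against $\Phi'(q)$. In the sense of distributions,

$$
\begin{aligned}
\partial_tA&=\sum_\pm\mu_\pm\frac{c_\pm[\gamma+v]}{n_\pm}(X_\pm)+\Pi+\Gamma,\\
\partial_tB&=\sum_\pm\mu_\pm\frac{c_\pm[\gamma-v]}{n_\pm}(X_\pm)-\Pi+\Gamma,
\end{aligned}
$$

where

$$\Gamma=\int Ej^>dx+\tfrac12\,\partial_t\!\int EE^>dx=\tfrac12\int\big(E^<j^>-E^>j^<\big)\,dx .$$

All first derivatives of $A$ and $B$ are bounded on bounded time intervals, so $A$ and $B$ are locally Lipschitz.

Since $|j_\pm|\le n_\pm$, the two formulas in Lemma 4 give $|\Gamma|\le\Pi$. Also $\gamma+v$ increases and $\gamma-v$ decreases. Therefore

$$\partial_tA\ge0\ge\partial_tB,\qquad\partial_tA-\partial_tB\ge2\Pi. \tag{6}$$

The functional $\mathcal I(t)=-\int_0^1A\,\partial_qB\,dq$ takes values in $[0,\mathcal E^2-\mathcal P^2]$. Apply Green's formula on $[t_0,t]\times[0,1]$, noting that $B$ is constant on the sides $q=0$ and $q=1$. With (5) and (6), this gives

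$$
\mathcal I(t)-\mathcal I(t_0)=\int_{t_0}^t\!\int_0^1\big(\partial_qA\,\partial_tB-\partial_tA\,\partial_qB\big)\ \ge\ 2\int_{t_0}^t\!\int_0^1k\,\Pi .
$$

By Lemma 4, $\int_{I(t,x)}\Pi\,dq\ge|E(t,x)|^3/6$. Hence $2\int_0^1k\Pi\,dq\ge\frac16\int E^4dx$. This proves (a).

### 3.2. Decay

We need the bound

$$Q(t)\le C\sqrt t \tag{7}$$

of [7, Theorem 1.4]. Here is its proof, written for general masses.

Let $\varrho=\sum\mu_\pm\int\gamma f_\pm dv+\frac12E^2$ and $m=\sum\mu_\pm\int vf_\pm dv$. From $\partial_t\varrho+\partial_xm=0$ we get

$$\int_{t_0}^\infty(\varrho-m)(t,c+t)\,dt\le\mathcal E\qquad\text{for every }c .$$

Suppose a particle has $v=2V$ at time $t$, with $V>Q(t_0)$. Since the last time at which $v=V$, it has stayed in a strip

$$\Sigma=\{t_0\le t'\le t,\ \ c\le x-t'\le c+t/V^2\}.$$

Compare the field at the particle with the field on the line $x=c+t'$. This gives $V\le C\sqrt t+C\iint_\Sigma(n_++n_-)$. Since $(\gamma+v)(\gamma-v)=1$,

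$$\iint_\Sigma(n_++n_-)\le C\Big(\iint_\Sigma(\varrho+m)\Big)^{1/2}\Big(\iint_\Sigma(\varrho-m)\Big)^{1/2}\le \frac{Ct}V .$$

Thus $V\le C\sqrt t$. Negative momenta are symmetric, and (7) follows.

Now $tH=t\mathcal E-\sum\mu_\pm\iint(xv+\sqrt{t^2-x^2})f_\pm$. Differentiating, and using $\int xE\,\partial_xE=-W/2$, we find

$$
\frac d{dt}(tH)=W-\sum_\pm\mu_\pm\iint\frac{t\,\Psi(x/t,v)}{\gamma\sqrt{t^2-x^2}}\,f_\pm\le W .
$$

Hence

$$H(t)\le\frac Ct+\frac1t\int_{t_0}^tW\,dt'. \tag{8}$$

Since $W^2\le2t\int E^4dx$, part (a) gives $W\in L^2(dt/t)$. In the variable $s=\log t$, the last term of (8) is a convolution with $e^{-s}\mathbf 1_{s>0}$. So $H\in L^2(dt/t)$ as well.

To obtain a pointwise rate, define

$$L(t)=\inf\Big\{\mathcal E-\langle\phi,P(t)\rangle-\int_0^1\sqrt{1-\phi^2}\,dq\ :\ \phi\in\mathcal K,\ |\phi|\le1\Big\}.$$

By (4), $L$ is nonincreasing. The quantity being minimized equals

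$$\tfrac12W+\sum_\pm\mu_\pm\iint\Psi(\phi(F_\pm),v)f_\pm ,$$

so $L\ge W/2$.

For an upper bound choose $\phi=Y_+(t)$. By (2), $d:=\|Y_+-Y_-\|_{L^1}\le\sqrt{2W/t}$. Using (7) and the boundedness of $H$,

$$L\le H+Qd+\sqrt{2d}\le C\sqrt H+Ct^{-1/4}.$$

Thus $\int L^4\,dt/t<\infty$, and monotonicity gives $W\le2L\le C(\log t)^{-1/4}$. By (8), $H$ obeys the same bound.

Splitting the $v$-integral gives $n_\pm^2\le C\|f_\pm\|_\infty\int\gamma f_\pm dv$, so $\|n_\pm\|_2\le C$. Consequently

$$\|E\|_\infty^2\le2\|E\|_2\|\partial_xE\|_2\le C(\log t)^{-1/8}.$$

Finally write $n_\pm=n'+n''$, where $n'$ is the contribution of $\{|v|\le R,\ |\omega(v)-x/t|\le\eta\}$ and $R\ge 1$. Then

$$\|n'\|_\infty\le CR^3\eta,\qquad\|n'\|_1\le1,\qquad\|n''\|_1\le C/R+CH/\eta^2,\qquad\|n''\|_2\le C .$$

Interpolate, and let $t\to\infty$, then $\eta\to0$, then $R\to\infty$. This proves (b).

### 3.3. The limit

Let $t_k\to\infty$. By Helly's theorem and $d\to0$, along a subsequence both $Y_\pm(t_k)$ converge almost everywhere to the same nondecreasing function $U$.

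The laws of $(x/t_k,v)$ are tight by the energy bound. Since $H\to0$, any weak limit is carried by the graph $y=\omega(v)$, and its first marginal is the law of $U$. So $|U|<1$ on $(0,1)$, and $U$ determines the limit for both species. It remains to show that $U$ does not depend on the sequence.

Fix $0<q_1<q_2<1$. For large $k$ we have $|Y_\pm(t_k)|\le c<1$ on $[q_1,q_2]$. The function $\Psi(y,\cdot)$ is convex and vanishes only at $\omega^{-1}(y)$. Hence for every $\eta>0$,

$$|v-\omega^{-1}(y)|\le\eta+C_{c,\eta}\Psi(y,v)\qquad(|y|\le c,\ v\in\mathbb R).$$

It follows that

$$\int_{q_1}^{q_2}P(t_k)\,dq\to\int_{q_1}^{q_2}\omega^{-1}(U)\,dq .$$

By (4), each function $t\mapsto\int_q^1P(t)\,dq'$ is nondecreasing, and it is bounded by $\mathcal E$. So the limit on the left does not depend on the sequence. This determines $U$ and proves (c). ∎

## 4. Fast nonrelativistic particles

In this section there are finitely many species, with total charge zero:

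$$\partial_tf_\alpha+v\,\partial_xf_\alpha+\sigma_\alpha\mu_\alpha^{-1}E\,\partial_vf_\alpha=0,\qquad E=\int_{-\infty}^x\sum_\alpha\sigma_\alpha n_\alpha,\qquad\sigma_\alpha=\pm1 .$$

Define $\mathcal E$, $\Theta$ and $H$ by summing over all species, and put $n=\sum n_\alpha$. We first bound the field along a fast trajectory.

**Lemma 5.** *Let $g(s,y,w)\ge0$ and $\mathsf E(s,y)$ be $C^1$ and compactly supported for $s\in[s_1-1,s_2]$. Put $\mathsf n=\int g\,dw$, and assume*

$$\partial_s\mathsf n+\partial_y\!\int wg\,dw=0,\qquad|\partial_s\mathsf E|\le\int|w|g\,dw .$$

*Assume also that, for some $h>0$ and all such $s$,*

$$\int\mathsf E^2dy+\iint w^2g\le h,\qquad\int_{|y|>u}\mathsf n\,dy\le hu^{-5/2}\quad(u>0).$$

*If $\xi:[s_1,s_2]\to[-20,20]$ satisfies $1\le\dot\xi\le2$, then*

$$\int_{s_1}^{s_2}|\mathsf E(s,\xi(s))|\,ds\le C(\sqrt h+h)$$

*with an absolute constant $C$.*

*Proof.* Extend $\xi$ to $s<s_1$ with slope $1$. Fix $u=20\cdot2^{-k}$ with $k\ge1$. Let $[b_1,b_2]\subset[s_1,s_2]$ be the interval on which $\xi\in[u,2u]$, or the interval on which $\xi\in[-2u,-u]$. Its length is at most $u$.

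Put $\tau=u^{7/4}/100$, so that $\tau\le\min(1,u/4)$. Consider the strip

$$\Sigma=\{(s,y):b_1-\tau\le s\le b_2,\ \ 0\le y-\xi(s)\le2\tau\}.$$

It lies in $\{|y|\ge u/2\}$, lasts for a time at most $2u$, and has area at most $4u\tau$. Set

$$N=\iint_\Sigma\mathsf n,\qquad J=\iint_\Sigma\int|w|g\,dw .$$

For $s\in[b_1,b_2]$,

$$|\mathsf E(s,\xi(s))|\le\int_{s-\tau}^s\big(\tau^{-1}|\mathsf E|+|\partial_s\mathsf E|\big)(s',\xi(s))\,ds'.$$

The map $(s',s)\mapsto(s',\xi(s))$ is injective, has Jacobian at least $1$, and takes these points into $\Sigma$. So, by Cauchy–Schwarz,

$$\int_{b_1}^{b_2}|\mathsf E(s,\xi(s))|\,ds\le\tau^{-1}\iint_\Sigma|\mathsf E|+J\le C\sqrt h\,u^{1/8}+J. \tag{9}$$

To bound $J$, let $\chi(s,y)=\min\big((y-\xi(s))^+,2\tau\big)$. Then

$$\frac d{ds}\int\chi\,\mathsf n\,dy=\int_{0<y-\xi(s)<2\tau}\int(w-\dot\xi)\,g\,dw\,dy .$$

Throughout $[b_1-\tau,b_2]$, either $\chi$ or $2\tau-\chi$ is supported in $\{|y|\ge u/2\}$, according to the sign of $\xi$. Total mass is conserved. Integrating in $s$ and using $\dot\xi\ge1$ therefore gives

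$$N\le J+2\tau h(u/2)^{-5/2}\le J+Chu^{-3/4}.$$

Cauchy–Schwarz gives $J^2\le2uhN$. Hence $J\le Ch(u+u^{1/8})$. Insert this in (9) and sum over $k$ and both signs. ∎

For $0\le\delta\le1/7$ and $a>0$, define

$$\Lambda(t)=a\,t^{(1-\delta)/3},\qquad\beta(t)=\Lambda(t)^3/t=a^3t^{-\delta}.$$

We always take $a$ so large that

$$|x/t|+|v-x/t|<a/20\quad\text{on the supports, for }1\le t\le e. \tag{10}$$

**Proposition 6.** *There is $\varepsilon_0>0$, depending only on $\min\mu_\alpha$, with the following property. Suppose that for $1\le t\le T$ the supports lie in $\{|x|\le t\Lambda\}$, and*

$$H\le\varepsilon_0\beta,\qquad\int_{|x|>ut}n\,dx\le\varepsilon_0\,\beta\,\Lambda^{1/2}u^{-5/2}\quad(0<u\le\Lambda). \tag{11}$$

*Then $|v-x/t|\le\Lambda/10$ and $|x|\le t\Lambda/2$ on the supports for $1\le t\le T$.*

*Proof.* Suppose that $t_2\le T$ is the first time at which some particle has $|v-x/t|=\Lambda/10$. By reflection we may assume that $v-x/t>0$ for this particle at $t_2$. Put $V=\Lambda(t_2)/20$ and

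$$s=\log t,\qquad y=\frac x{Vt},\qquad w=\frac{v-x/t}V,\qquad\mathsf E=\frac{t_2}VE .$$

Let $g\,dy\,dw$ be the image of the measure $(t_2/V)\sum f_\alpha\,dx\,dv$. The characteristics satisfy

$$\frac{dy}{ds}=w,\qquad\frac{dw}{ds}=-w+\frac{\sigma_\alpha}{\mu_\alpha}\frac t{t_2}\,\mathsf E. \tag{12}$$

Moreover, $\mathsf E(s,y)$ is the rescaled net charge to the left of $y$. So the two differential hypotheses of Lemma 5 hold.

Our particle has $w=2$ at $s_2=\log t_2$. Let $s_1$ be the last earlier time at which $w=1$. By (10), $s_1$ exists and $s_1>1$. On $[s_1,s_2]$ we have $1\le w\le2$ and $|y|\le20$, so $s_2-s_1\le40$.

Thus $t$ is comparable to $t_2$ on $[s_1-1,s_2]$, with absolute constants. Since $t_2/V^3=20^3/\beta(t_2)$, assumption (11) and the support bound give on this interval

$$
\int\mathsf E^2dy+\iint w^2g\le C\frac{t_2}{V^3}H\le C\varepsilon_0,\qquad
\int_{|y|>u}\mathsf n\,dy=\frac{t_2}V\int_{|x|>uVt}n\,dx\le C\varepsilon_0u^{-5/2}.
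$$

Lemma 5 and (12) now yield

$$1=w(s_2)-w(s_1)\le C(\sqrt{\varepsilon_0}+\varepsilon_0),$$

where $C$ depends only on $\min\mu_\alpha$. For small $\varepsilon_0$ this is a contradiction, which proves the first bound.

Integrating $t\frac d{dt}(x/t)=v-x/t$ then gives

$$\Big|\frac xt\Big|\le\frac a{20}+\frac{3\Lambda}{10(1-\delta)}\le\frac\Lambda2. \qquad\blacksquare$$

**Proof of Theorem 3.** Energy conservation bounds $W$ and $\iint v^2f_\alpha$. Integrating along characteristics, it also bounds $\iint(x/t)^2f_\alpha$. Hence $H\le C$ and $\int_{|x|>ut}n\le Cu^{-2}$.

With $\delta=0$ and $a$ large, (11) therefore holds for all time. Proposition 6 improves the bound $|x|\le t\Lambda$ to $|x|\le t\Lambda/2$, so by continuity it holds forever. Then $Q\le\Lambda=at^{1/3}$. ∎

## 5. The nonrelativistic plasma: proof of Theorem 1

We return to two species. A dot denotes $\partial_s$, where $s=\log t$. In §§5.1–5.3, constants $C$ depend only on $\mu_\pm$.

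### 5.1. A Lyapunov functional

Let $f$ be a fixed convex combination of $f_+$ and $f_-$. Denote its density, current, distribution function and quantile function by $n,j,F,X$. For smooth $\Phi$,

$$\frac d{dt}\langle\Phi',X\rangle=\frac d{dt}\int x\,\partial_x\Phi(F)\,dx=\int\Phi'(F)\,j\,dx=\langle\Phi',(j/n)(X)\rangle .$$

So $X$ is a locally Lipschitz curve in $L^2(0,1)$, with weakly continuous derivative $(j/n)(X)$. For $Y=X/t$, the derivative $\dot Y(q)$ is therefore the mean of $v-x/t$ at the point $X(q)$. Jensen's inequality gives

$$\|\dot Y\|^2\le\iint(v-x/t)^2f. \tag{13}$$

Introduce the center of mass and the separation of the pair of rank $q$:

$$z=\mu_+Y_++\mu_-Y_-\in\mathcal K,\qquad r=\sqrt{\mu_+\mu_-}\,(Y_+-Y_-).$$

Then $P=z+\dot z$ and $\|\dot z\|^2+\|\dot r\|^2\le\Theta$. Define the continuous function

$$L=\mathcal E-\|z\|^2-2\langle z,\dot z\rangle .$$

Expanding $v=x/t+(v-x/t)$ in the energy gives

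$$\mathcal E=H+\sum_\pm\mu_\pm\big(\|Y_\pm\|^2+2\langle Y_\pm,\dot Y_\pm\rangle\big).$$

Hence $L=(H-\|\dot r\|^2)+\|r+\dot r\|^2$, where the first term is nonnegative. In particular,

$$\|r+\dot r\|^2\le L\le2\big(H+\|r\|^2\big),\qquad H\le2L+2\|r\|^2. \tag{14}$$

Directly from the definition, in the sense of distributions,

$$\dot L=-2(\partial_s+1)\langle z,\dot z\rangle. \tag{15}$$

We next allow the multiplier in (4) to depend on time. For every locally Lipschitz curve $\phi(s)$ in $\mathcal K$ we claim that, in the sense of distributions,

$$(\partial_s+1)\langle\phi,\dot z\rangle\ge\langle\dot\phi,\dot z\rangle+t\langle\phi,G\rangle. \tag{16}$$

Indeed, (4) says that $\dot P-tG$ pairs nonnegatively with each fixed element of $\mathcal K$. After mollification in $s$, this holds at every time and for all elements of $\mathcal K$. We may therefore pair with $\phi(s)$. Removing the mollification gives

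$$\partial_s\langle\phi,P\rangle\ge\langle\dot\phi,P\rangle+t\langle\phi,G\rangle .$$

Substituting $P=z+\dot z$ proves (16).

Finally, differentiating $H$ and using $\int xE\,\partial_xE=-W/2$ gives the one-dimensional dilation identity

$$\dot H=W-2\Theta=3W-2H. \tag{17}$$

### 5.2. Three multipliers

**Lemma 7.**

*(i) $\dot L\le-2\|\dot z\|^2$. In particular, $L$ is nonincreasing.*

*(ii) If $H+\|r\|^2\le M$ on an $s$-interval $I$ of length $\ell\ge1$, then $\int_IH\,ds\le CM\sqrt\ell$.*

*(iii) If $|z(s_0,q)|\le u$ for all $q$, then $\|(|z(s)|-u)^+\|^2\le L(s_0)$ for all $s\ge s_0$.*

*Proof.* (i) Take $\phi=z$ in (16), and use (15) and $\langle z,G\rangle\ge0$.

(ii) Let $tS$ be the quantile function of $F=(F_++F_-)/2$. It lies between $X_+$ and $X_-$, so $\|S-z\|\le C\|r\|$. By (13), $\|\dot S\|\le C\sqrt\Theta$.

Since $G=-\partial_q\Pi$, Lemma 4 with $q=F(x)$ gives

$$t\langle S,G\rangle=-\int x\,\partial_x\big[\Pi(F(x))\big]dx=\int\Pi(F(x))\,dx\ge\tfrac14W .$$

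Take $\phi=S$ in (16) and use (15):

$$\tfrac14W\le(\partial_s+1)\langle S-z,\dot z\rangle-\tfrac12\dot L-\langle\dot S,\dot z\rangle .$$

On $I$, the continuous functions $L$ and $\langle S-z,\dot z\rangle$ are bounded in absolute value by $CM$. By (i) and (14), $\int_I\|\dot z\|^2ds\le M$. Hence

$$\int_IW\,ds\le CM+C\sqrt M\int_I\|\dot z\|\,ds\le CM\sqrt\ell .$$

Now integrate (17).

(iii) Take $\phi=\max(-u,\min(z,u))$, which is a locally Lipschitz curve in $\mathcal K$. Truncation is monotone, so difference quotients show that $\langle\dot\phi,\dot z\rangle\ge0$. By (16), $(\partial_s+1)\langle\phi,\dot z\rangle\ge0$.

Let $D=\|z-\phi\|^2=\|(|z|-u)^+\|^2$. Then $\dot D=2\langle z-\phi,\dot z\rangle$, and (15) gives $(\partial_s+1)\dot D\le-\dot L$. So the continuous function $\dot D+D+L$ is nonincreasing.

At $s_0$ we have $D=\dot D=0$. Since $L\ge0$, it follows that $\dot D+D\le L(s_0)$ for $s\ge s_0$. Hence $D\le L(s_0)$. ∎

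### 5.3. The bootstrap

We choose, in this order, a small $\varepsilon$ and a large $\ell\ge7$, both depending only on $\mu_\pm$. Put $\delta=1/\ell$, and define $\Lambda$ and $\beta$ as in §4.

As in the proof of Theorem 3, $\|z\|$ is bounded for all time. Choose $a$ so large that (10) holds and

$$\sup_{t\ge1}\|z\|^2\le\varepsilon a^3,\qquad\|r\|^2\big|_{t=1}\le\varepsilon a^3,\qquad L\big|_{t=1}\le\frac{\varepsilon a^3}{2e}. \tag{18}$$

Assume that for $1\le t\le T$,

$$|x|\le t\Lambda\ \text{ on the supports},\qquad L\le\varepsilon\beta. \tag{19}$$

We show that both bounds then improve by a factor $1/2$. They hold strictly at $t=1$, so by continuity (19) will hold for all time.

**Step 1: energy and separation.** By (14), $\|r+\dot r\|\le\sqrt{\varepsilon\beta}$. Integrating $\partial_s(e^sr)=e^s(r+\dot r)$ and using (18) gives $\|r\|\le2\sqrt{\varepsilon\beta}$. By (14) again,

$$H+\|r\|^2\le14\,\varepsilon\beta. \tag{20}$$

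**Step 2: the support.** Since $\delta\le1/7$, the function $\beta\Lambda^{1/2}$ is nondecreasing. We claim that

$$\|(|z|-u)^+\|^2\le\varepsilon\beta\,(\Lambda/u)^{1/2}\qquad(0<u\le\Lambda(t)). \tag{21}$$

If $u\ge a$, choose $t'\le t$ with $\Lambda(t')=u$. By (19) and Lemma 7(iii), the left side is at most $\varepsilon\beta(t')$, which is at most the right side. If $u<a$, then (18) bounds the left side by $\varepsilon\beta(1)\le\varepsilon\beta(t)(\Lambda(t)/a)^{1/2}$. This proves (21).

Since $|Y_\pm-z|\le C|r|$, Chebyshev's inequality with (20) and (21) gives

$$\int_{|x|>2ut}n_\pm\,dx\le u^{-2}\,\|(|Y_\pm|-u)^+\|^2\le C\varepsilon\,\beta\,\Lambda^{1/2}u^{-5/2}.$$

Fix $\varepsilon$ so small that this bound and (20) imply (11). The choice does not depend on $\ell$ or $a$. Proposition 6 gives

$$|x|\le t\Lambda/2,\qquad|v-x/t|\le\Lambda/10\qquad\text{on the supports}. \tag{22}$$

**Step 3: the functional.** By (2) and (19),

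$$\|r\|^2\le2\Lambda\,t^{-1}\int|E|\,dx\le2\Lambda\,t^{-1}\sqrt{2t\Lambda W}=\sqrt{8\beta W}. \tag{23}$$

If $s=\log t\le\ell$, then $\beta(t)\ge a^3/e$. Monotonicity of $L$ and (18) give $L\le\varepsilon\beta/2$.

If $s>\ell$, let $I=[s-\ell,s]$. On $I$ we have $\beta\le e\beta(t)$. Lemma 7(ii) and (20), followed by (23), give

$$\frac1\ell\int_IH\le C\varepsilon\,\ell^{-1/2}\beta(t),\qquad\frac1\ell\int_I\|r\|^2\le C\sqrt\varepsilon\,\ell^{-1/4}\beta(t).$$

Since $L$ is nonincreasing, (14) shows that at time $t$

$$L\le\frac1\ell\int_IL\le C\big(\varepsilon\,\ell^{-1/2}+\sqrt\varepsilon\,\ell^{-1/4}\big)\beta(t).$$

Fix $\ell$ so large that the right side is at most $\varepsilon\beta(t)/2$. This closes the bootstrap, so (20) and (22) hold for all $t\ge1$.

### 5.4. Conclusion

Constants may now depend on the solution. Estimate (22) proves (d), and (20) gives

$$H+\|r\|^2\le Ct^{-\delta}.$$

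For every $\lambda>0$,

$$n_\pm\le2\lambda\|f_\pm\|_\infty+\lambda^{-2}\int(v-x/t)^2f_\pm\,dv .$$

Optimizing in $\lambda$ gives $\|n_\pm\|_3^3\le C\Theta$. Then

$$\|E\|_\infty^{7/3}\le\tfrac73\int|E|^{4/3}|\partial_xE|\,dx\le C\,W^{2/3}\,\|n_+-n_-\|_3\le CH .$$

This proves (a).

Along characteristics, $\partial_s(x_\pm/t)=v_\pm-x_\pm/t$. The $L^2$ norm of the right side is at most $Ce^{-\delta s/2}$, which is integrable in $s$. So $x_\pm/t$ converges almost surely, and in $L^2$ at the rate $t^{-\delta/2}$. The same $L^2$ rate follows for $v_\pm$. This proves (b).

The law of $x_\pm(t)/t$ is the law of $Y_\pm(t)$ on $(0,1)$, and $\|Y_+-Y_-\|\le C\|r\|\to0$. Hence the two limit laws coincide. Finally, let $t\to\infty$ in the conservation of energy. Since $W\to0$ and $\mu_++\mu_-=1$, we obtain $\mathcal E=\int v^2d\nu$. This proves (c). ∎
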